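\documentclass[11pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{bhconj}{Boone--Higman conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\newword}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\HG}{\mathcal{H}(G)}
\newcommand{\St}{\mathrm{St}}

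\begin{document}

\title[Boone--Higman for hyperbolic groups]{A short proof of the Boone--Higman conjecture for hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Belk, Bleak, Matucci, and Zaremsky proved that every hyperbolic group is a subgroup of a finitely presented simple group. We give a short proof of their theorem. From a hyperbolic group $G$ we build a Houghton-like group of piecewise translations of infinitely many copies of $G$. This group contains $G$, is highly transitive, and is isomorphic to the pointwise stabilizer of each finite set. It is finitely presented because it acts on a simply connected $2$-complex with finite quotient, where all vertex and edge stabilizers are direct powers of Houghton's group $H_3$. Its twisted Brin--Thompson group is the required simple group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

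Finitely presented simple groups have solvable word problem, and this property passes to their finitely generated subgroups. In the 1970s, Boone and Higman \cite{BooneHigman} asked whether there is any other restriction on these subgroups.

\begin{bhconj}
Every finitely generated group with solvable word problem is isomorphic to a subgroup of a finitely presented simple group.
\end{bhconj}

For five decades, progress came one class of groups at a time; see \cite{Survey} for an account. The hyperbolic case was settled in 2023 by Belk, Bleak, Matucci, and Zaremsky \cite{BBMZ}, and a recent preprint of OpenAI \cite{OpenAI} proves the conjecture in general. Both arguments are long. The purpose of this paper is to show that the hyperbolic case has a short geometric proof.

\subsection{Statement of results and background}\label{ssec:statement}

We reprove the main theorem of \cite{BBMZ}, with no restriction on the hyperbolic group.

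\begin{mainthm}[Belk--Bleak--Matucci--Zaremsky]\label{thm:main}
If $G$ is a hyperbolic group, then $G$ embeds in a finitely presented simple group.
\end{mainthm}

Our contribution is the following construction. A permutation group is \newword{highly transitive} if it is transitive on $k$-tuples of distinct points for every $k$.

\begin{mainthm}\label{thm:envelope}
Every hyperbolic group $G$ embeds in a finitely presented, highly transitive group $\HG$ of permutations of a countably infinite set, in which the pointwise stabilizer of each finite subset is isomorphic to $\HG$.
\end{mainthm}

Theorem~\ref{thm:main} follows by passing to a twisted Brin--Thompson group, using a theorem of Belk and Zaremsky \cite{BelkZaremsky}. Both earlier proofs also end with this step, for which they use later refinements of that theorem (see \cite{Zaremsky}). The proofs therefore differ in how they produce a suitable permutation group.

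In \cite{BBMZ}, one first replaces $G$ by $G*\Z$ and invokes the rationality of its action on the horofunction boundary \cite{BBM}. One then develops the theory of rational similarity groups and shows that this action is contracting. A finite presentation of the associated full group is extracted from an infinite one, building on Matui's finiteness theorem \cite{Matui}, and stabilizers are controlled through their groups of germs. In \cite{OpenAI}, a machine encoding and a fixed-point argument yield a finitely presented algebra with a special self-embedding. The permutation group is a mapping torus of an affine Steinberg group built from this algebra. Its finite presentability relies on a theorem of Krsti\'c and McCool \cite{KrsticMcCool}, and its faithfulness on a calculation that kills the Steinberg kernel.

None of this is needed for Theorem~\ref{thm:envelope}. Its proof uses only two textbook inequalities for Gromov products, the finite presentability of Houghton's group $H_3$, and Brown's criterion for finite presentability.

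\subsection{Outline of the proof}\label{ssec:outline}

Sort the elements $x\in G$ according to how the function $d(x,\,\cdot\,)$ varies on a ball of fixed radius about a point $v$. We call the resulting sets \emph{tiles} with center $v$. Up to translation there are finitely many types of tiles, and tiles subdivide into smaller ones. Hyperbolicity implies that the subdivisions starting from any two centers eventually agree up to a uniformly bounded error.

Now take copies of $G$ indexed by three rays, and cut each copy into its tiles with center $1$. The group $\HG$ consists of the piecewise translations of this set that, far out on each ray, shift the tiles of each type along the ray. Different types may be shifted by different amounts. This freedom is the main simplification: any finite surplus or deficit of tiles can be absorbed by a shift. As a result, $\HG$ acts \emph{transitively} on the natural set of subdivisions, which we call \emph{frames}, and the stabilizer of a frame is a product of copies of $H_3$. There is no need to count tiles, to introduce a height function, or to study descending links. We join two frames when they differ by a bounded retiling, and we show that finitely many orbits of $2$-cells make this graph simply connected. The other claims in Theorem~\ref{thm:envelope} take a few lines, because single points are tiles.

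Several ingredients come from earlier work. Tiles are fixed-radius relatives of the atoms of \cite{BBM} and of the local patterns used by Coornaert and Papadopoulos \cite{CP}, and the proof of Lemma~\ref{lem:cannon} is Cannon's argument for the finiteness of cone types \cite{Cannon}. Lemma~\ref{lem:contracting} is our version of the contracting lemma of \cite{BBMZ}. The idea that contraction leads to a finite presentation is central to that paper and goes back to Nekrashevych \cite{Nekrashevych}. Generalized Houghton groups of piecewise isometries were studied by Bieri and Sach \cite{BieriSach}. Bux, Llosa Isenrich, and Wu \cite{BLW} obtained Boone--Higman embeddings by permuting the vertices of a tree instead of its ends, so that finitary permutations supply high transitivity, and we use the same device. Frames and their expansions follow the tradition of Brown \cite{Brown87}, Stein \cite{Stein}, and Farley and Hughes \cite{FarleyHughes}.

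\subsection{Open questions}\label{ssec:open}

We use three rays because $H_3$ is the first finitely presented Houghton group. In general $H_n$ has type $\mathrm{F}_{n-1}$ \cite{Brown87}, which suggests the following.

\begin{question}
If $\HG$ is defined using $n$ rays, does it have type $\mathrm{F}_{n-1}$?
\end{question}

Hyperbolicity is used only to construct the tiles and to prove the contracting lemma, so one can also ask about other inputs.

\begin{question}
Does some version of $\HG$ give an equally explicit Boone--Higman embedding for every automatic group?
\end{question}

\medskip

Section~\ref{sec:tiles} contains all of the hyperbolic geometry. Section~\ref{sec:group} introduces $\HG$ and its frames, Section~\ref{sec:fp} proves that $\HG$ is finitely presented, and Section~\ref{sec:ending} deduces Theorems~\ref{thm:main} and~\ref{thm:envelope}.

\section{Tiles in hyperbolic groups}\label{sec:tiles}

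In this section we define tiles, describe how they subdivide, and compare the subdivisions that start from different centers.

For the rest of the paper, $G$ is a hyperbolic group with a fixed finite generating set and left-invariant word metric $d$. We write $|g|=d(1,g)$, and $B(v,r)$ for the closed ball of radius $r$ about $v$. The Gromov product is
\[
(x\cdot y)_w=\tfrac12\bigl(d(x,w)+d(y,w)-d(x,y)\bigr).
\]
It vanishes exactly when $w$ lies on a geodesic from $x$ to $y$, and the triangle inequality gives $(x\cdot y)_w\ge d(y,w)-d(x,y)$. By hyperbolicity \cite[Chapter~III.H.1]{BridsonHaefliger}, we can fix an integer $\delta\ge1$ such that for all $x,y,z,w\in G$:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $(x\cdot z)_w\ge\min\{(x\cdot y)_w,(y\cdot z)_w\}-\delta$;\smallskip
\item\label{H2} every geodesic from $x$ to $y$ has a vertex within $(x\cdot y)_w+\delta$ of $w$.
\end{enumerate}
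We also fix the constants
\[
R=5\delta,\qquad L=9\delta,\qquad D=22\delta.
\]

\subsection{Tiles}\label{ssec:tiles}

For $v\in G$, write $x\sim_v y$ if $d(x,b)-d(y,b)$ is the same for all $b\in B(v,R)$. The class of $x$ is determined by the integers $d(x,b)-d(x,v)$ for $b\in B(v,R)$. These lie between $-R$ and $R$, so there are finitely many classes.

\begin{definition}[Tile, type]
A \newword{tile} is a pair $(v,S)$, where $S$ is an equivalence class of $\sim_v$. We call $v$ its \newword{center}, and write $T_v(x)$ for the tile with center $v$ that contains $x$. A \newword{type} is an equivalence class of $\sim_1$, and $\cT$ denotes the finite set of types.
\end{definition}

We often treat a tile as a subset of $G$, but tiles with different centers always count as different. Left translation permutes the tiles, and each tile is $(v,vT)$ for a unique $v\in G$ and $T\in\cT$. If $x\ne v$, then some neighbor of $v$ is closer to $x$ than $v$ is, so $x\not\sim_v v$. Hence $(v,\{v\})$ is a tile, which we call a \newword{point tile}. In particular $\{1\}$ is a type.

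\begin{lemma}[Cannon's argument]\label{lem:cannon}
If $x\sim_w y$ and $(x\cdot b)_w\le3\delta$, then $(y\cdot b)_w=(x\cdot b)_w$. Equivalently, $d(x,b)-d(y,b)=d(x,w)-d(y,w)$.
\end{lemma}

\begin{proof}
We induct on $d(w,b)$, the case $b=w$ being trivial. Let $b'$ be the neighbor of $b$ on a geodesic from $b$ to $w$. For every $z\in G$ we have
\[
(z\cdot b')_w\le(z\cdot b)_w\le(z\cdot b')_w+1.
\]
Thus $(x\cdot b')_w\le3\delta$, so $(y\cdot b')_w\le 3\delta$ by induction. It follows that $(x\cdot b)_w$ and $(y\cdot b)_w$ are both at most $3\delta+1$. By \ref{H2}, a geodesic from $x$ to $b$ has a vertex $c\in B(w,R)$. Since $x\sim_w y$,
\begin{align*}
d(y,b)-d(y,w)&\le d(y,c)-d(y,w)+d(c,b)\\
&=d(x,c)-d(x,w)+d(c,b)=d(x,b)-d(x,w).
\end{align*}
A geodesic from $y$ to $b$ gives the opposite inequality in the same way.
\end{proof}

\begin{lemma}[Nesting]\label{lem:nesting}
If $(x\cdot v)_w\le2\delta$ and $d(v,w)\ge L$, then $T_w(x)\subseteq T_v(x)$.
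\end{lemma}

\begin{proof}
Let $y\sim_w x$ and $b\in B(v,R)$. By \ref{H1}, one of $(x\cdot b)_w$ and $(b\cdot v)_w$ is at most $3\delta$. Since $(b\cdot v)_w\ge L-R=4\delta$, it is the first. Lemma~\ref{lem:cannon} now shows that $d(x,b)-d(y,b)$ does not depend on $b$, so $y\sim_v x$.
\end{proof}

\subsection{The forest of tiles}\label{ssec:forest}

Fix a linear order on the sphere of radius $L$ about $1$, and carry it to the sphere of radius $L$ about each $v\in G$ by left translation. If $d(v,x)\ge L$, let $c_v(x)$ be the first point of this sphere that lies on a geodesic from $v$ to $x$. If $d(v,x)<L$, let $c_v(x)=x$.

\begin{lemma}[Subdivision]\label{lem:subdivision}
Let $w=c_v(x)$. Then $T_w(x)\subseteq T_v(x)$, and $c_v(y)=w$ for all $y\in T_w(x)$.
\end{lemma}

\begin{proof}
If $d(v,x)<L$, then $T_w(x)=\{x\}$ and there is nothing to prove. Otherwise $d(v,w)=L$ and $(x\cdot v)_w=0$, so the inclusion follows from Lemma~\ref{lem:nesting}.

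Let $y\sim_w x$. By Lemma~\ref{lem:cannon} we have $(y\cdot v)_w=0$, so $w$ lies on a geodesic from $v$ to $y$. Suppose that $w'$ lies on a geodesic from $v$ to $x$ and $d(v,w')=L$. Then $(w\cdot w')_v\ge L-\delta$ by \ref{H1}, so $d(w,w')\le2\delta\le R$. Since $d(x,w')=d(x,w)$ and $x\sim_w y$, we get $d(y,w')=d(y,w)$. Hence $w'$ lies on a geodesic from $v$ to $y$. The same holds with $x$ and $y$ exchanged, so $c_v(x)$ and $c_v(y)$ are the first elements of the same set.
\end{proof}

Let $(v,S)$ be a tile other than a point tile. By Lemma~\ref{lem:subdivision}, the tiles $T_{c_v(x)}(x)$ for $x\in S$ form a finite partition of $S$. We call them the \newword{children} of $(v,S)$. Their centers are at distance between $1$ and $L$ from $v$. Point tiles have no children, and the whole construction commutes with left translation. The \newword{descendants} of a tile are the tile itself, its children, their children, and so on.

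Let $\cF_v$ be the forest of all descendants of the tiles with center $v$. The tiles of $\cF_v$ that contain a given $x$ form a single branch, ending in the point tile at $x$. Their centers are $w_0=v$ and $w_{j+1}=c_{w_j}(x)$. These lie in order on a geodesic from $v$ to $x$, and
\[
d(v,w_j)=\min\{jL,\,d(v,x)\}\qquad(j\ge 0).
\]
For fixed $j$, the tiles $T_{w_j}(x)$ obtained as $x$ varies form a finite partition of $G$, which we call \newword{level $j$} of $\cF_v$. Thus a point tile, once it appears, belongs to all later levels.

\subsection{The contracting lemma}\label{ssec:contracting}

The next lemma compares two of these forests. What matters is that $D$ does not depend on $u$ and $v$.

\begin{lemma}[The contracting lemma]\label{lem:contracting}
Let $u,v\in G$, and let $(w,S)$ be a tile of $\cF_v$ with $d(v,w)>d(u,v)+\delta$. Then $S$ is a disjoint union of finitely many tiles of $\cF_u$ whose centers lie within $D$ of $w$.
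\end{lemma}

Note that the hypothesis excludes only finitely many tiles of $\cF_v$.

\begin{proof}
Set $a=d(u,w)$, and choose $j$ with $a+L\le jL<a+2L$. Let $x\in S$, and let $T_{w'}(x)$ be the tile in level $j$ of $\cF_u$ that contains $x$. It suffices to show that $T_{w'}(x)\subseteq S$ and $d(w,w')\le D$.

We have $(x\cdot v)_w=0$ and $(u\cdot v)_w\ge d(v,w)-d(u,v)>\delta$, so \ref{H1} gives $(x\cdot u)_w\le\delta$. If $d(u,x)\le jL$, then $w'=x$, the tile is $\{x\}$, and
\[
d(w,x)=d(u,x)-a+2(x\cdot u)_w\le2L+2\delta\le D.
\]

Otherwise $w'$ lies on a geodesic from $u$ to $x$ and $d(u,w')=jL$. Then $(x\cdot w')_u=jL$ and $(w\cdot x)_u=a-(x\cdot u)_w\ge a-\delta$, so $(w\cdot w')_u\ge a-2\delta$ by \ref{H1}. Together with the triangle inequality, this gives
\[
L\le jL-a\le d(w,w')\le jL-a+4\delta\le D.
\]
Moreover,
\begin{align*}
2(x\cdot w)_{w'}&=d(x,w')+d(w,w')-d(x,w)\\
&\le\bigl(d(u,x)-jL\bigr)+(jL-a+4\delta)-\bigl(d(u,x)-a\bigr)=4\delta.
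\end{align*}
By Lemma~\ref{lem:nesting}, $T_{w'}(x)\subseteq T_w(x)=S$.
\end{proof}

Let $\cB$ be the collection of subsets of $G$ that are finite unions of tiles.

\begin{corollary}\label{cor:boolean}
Each member of $\cB$ is a union of tiles in level $j$ of $\cF_1$, for all large $j$. Hence $\cB$ is a Boolean algebra, and it is invariant under left translation.
\end{corollary}

\begin{proof}
Choose $k$ with $kL>|v|+\delta$. A tile with center $v$ is a union of tiles in level $k$ of $\cF_v$. Each of these is either a point tile, and so belongs to $\cF_1$, or a finite union of tiles of $\cF_1$ by Lemma~\ref{lem:contracting}. Finally, a tile of $\cF_1$ is a union of tiles in each later level.
\end{proof}

\section{A Houghton group over $G$}\label{sec:group}

In this section we define $\HG$ and show that it acts transitively on frames. We then restate the contracting lemma in terms of frames (Proposition~\ref{prop:fine}), which is the form used in Section~\ref{sec:fp}.

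\subsection{The group}\label{ssec:group}

Let $\N=\{0,1,2,\dots\}$ and $I=\N\times\{1,2,3\}$. \newword{Houghton's group} $H_3$ \cite{Houghton} consists of the permutations of $I$ that are eventually translations on each ray $\N\times\{r\}$. It is finitely presented \cite[Section~5]{Brown87}. It contains all finitary permutations, and renumbering a ray shows that the stabilizer of a point is again isomorphic to $H_3$.

Let $X=G\times I$. A \newword{piece} is a finite union of sets $A\times\{i\}$ with $A\in\cB$ and $i\in I$. A \newword{piecewise translation} is an injection from a piece into $X$ whose domain can be partitioned into finitely many such sets $A\times\{i\}$, on each of which it has the form $(x,i)\mapsto(gx,i')$ for some $g\in G$ and $i'\in I$. By Corollary~\ref{cor:boolean}, piecewise translations carry pieces to pieces, and they are closed under restriction to pieces, inversion, and composition.

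\begin{definition}[The group $\HG$]\label{def:group}
Let $\HG$ be the set of permutations $\gamma$ of $X$ with the following two properties.
\begin{enumerate}[label=(\roman*)]
\item The restriction of $\gamma$ to each piece is a piecewise translation.\smallskip
\item There are integers $n_0$ and $m(T,r)$, for $T\in\cT$ and $r\in\{1,2,3\}$, such that
\[
\gamma\bigl(x,(n,r)\bigr)=\bigl(x,(n+m(T,r),r)\bigr)\qquad\text{for all }x\in T\text{ and }n\ge n_0.
\]
\end{enumerate}
\end{definition}

By (ii), the preimage of a piece under $\gamma$ lies in finitely many copies of $G$. It follows that $\HG$ is closed under inverses as well as products, so it is a group. Letting $G$ act on one copy $G\times\{i\}$ by left translation, and trivially elsewhere, embeds $G$ in $\HG$.

\subsection{Charts and frames}\label{ssec:frames}

For $T\in\cT$ and $i\in I$, define $e_{T,i}\colon T\to X$ by $e_{T,i}(x)=(x,i)$. We call these maps the \newword{standard charts}.

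\begin{definition}[Chart, frame]
A \newword{chart} of type $T$ is a map $T\to X$ obtained by composing some $e_{T,i}$ with a piecewise translation defined on its image. A \newword{frame} is a set of charts, all but finitely many of them standard, whose images partition $X$.
\end{definition}

The standard charts form the \newword{standard frame}. A piece meets the images of only finitely many charts of a given frame. In particular, each frame contains all but finitely many standard charts, so any two frames differ in finitely many charts. The group $\HG$ acts on charts by composition, preserving types. By Definition~\ref{def:group}(ii) it takes frames to frames.

\begin{lemma}[Transitivity]\label{lem:transitive}
The group $\HG$ acts transitively on frames. The stabilizer of the standard frame is the direct product $H_3^{\cT}$, where the factor indexed by $T$ permutes the charts $e_{T,i}$ through its action on $I$.
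\end{lemma}

\begin{proof}
Let $\cP$ be a frame and $T$ a type. For some $n_0$, the charts of type $T$ in $\cP$ are the $e_{T,(n,r)}$ with $n\ge n_0$, together with finitely many others. List them as $f_{T,i}$ for $i\in I$, by placing the finitely many others at the start of the first ray, and then placing the charts $e_{T,(n,r)}$ with $n\ge n_0$ in order along ray $r$. Doing this for every $T$, define
\[
\gamma(x,i)=f_{T,i}(x)\qquad(x\in T,\ i\in I).
\]
Then $\gamma$ lies in $\HG$ and takes the standard frame to $\cP$.

A permutation of $X$ preserves the standard frame if and only if it has the form $(x,i)\mapsto(x,\sigma_T(i))$ for $x\in T$, where each $\sigma_T$ is a permutation of $I$. It lies in $\HG$ if and only if each $\sigma_T$ lies in $H_3$.
\end{proof}

\subsection{Expansions}\label{ssec:expansions}

Let $e$ be a chart of type $T$. Each tile $(g,gT')$ contained in $T$ determines a chart $f$ of type $T'$ by
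\[
f(x)=e(gx).
\]
We call $f$ a \newword{subchart} of $e$ with \newword{offset} $g$. The offset is determined by $e$ and $f$, since $e$ is injective. If $h$ is a subchart of $f$ with offset $g'$, then $h$ is a subchart of $e$ with offset $gg'$. For frames $\cP$ and $\cQ$, write
\[
\cP\to_n\cQ
\]
if each chart of $\cQ$ is a subchart of a chart of $\cP$ with offset of length at most $n$. Thus $\cP\to_m\cQ\to_n\cR$ implies $\cP\to_{m+n}\cR$.

The \newword{children} and \newword{descendants} of $e$ are the subcharts determined by the children and descendants of the tile $(1,T)$. Since subdivision commutes with translation, the descendants of $e$ are exactly the charts reached from $e$ by repeatedly passing to children. They form a tree, and the length of the offset in $e$ increases along each branch. Each point in the image of $e$ is the image of a descendant of type $\{1\}$.

To \newword{split} a chart of a frame, of type other than $\{1\}$, is to replace it by its children. An \newword{expansion} of $\cP$ is a frame obtained from $\cP$ by finitely many splits. We will use two elementary facts.
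\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} A frame consisting of descendants of charts of $\cP$ is an expansion of $\cP$. To reach it, split the finitely many proper ancestors of its charts.\smallskip
\item\label{E2} Any two expansions $\cP_1,\cP_2$ of $\cP$ have a common expansion contained in $\cP_1\cup\cP_2$. To reach it, perform every split that is used for either one.
\end{enumerate}

\begin{definition}[Fine]
A frame $\cP'$ is \newword{fine} for a frame $\cQ$ if, for every expansion $\cP''$ of $\cP'$, there is an expansion $\cQ''$ of $\cQ$ with $\cP''\to_D\cQ''$.
\end{definition}

If $\cP'$ is fine for $\cQ$, then so is each expansion of $\cP'$. If $\cP'$ is fine for an expansion of $\cQ$, then it is fine for $\cQ$. All of the notions in this subsection are preserved by the action of $\HG$.

\begin{proposition}[Existence of fine expansions]\label{prop:fine}
For any frames $\cP$ and $\cQ$, some expansion of $\cP$ is fine for $\cQ$.
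\end{proposition}

\begin{proof}
Call a chart $h$ \emph{good} if its image is partitioned by the images of finitely many charts, each of which is both a descendant of a chart of $\cQ$ and a subchart of $h$ with offset of length at most $D$. Descendants of charts of $\cQ$ are good. These include all charts of type $\{1\}$, since such a chart is determined by its image.

We claim that all but finitely many descendants of charts of $\cP$ are good. As $\cP\setminus\cQ$ is finite, it suffices to consider the descendants of a single $e\in\cP$, say of type $T$. The image of $e$ meets the images of only finitely many charts of $\cQ$. So we can partition $T$ into finitely many sets $A\in\cB$, for each of which there are $f\in\cQ$ and $g\in G$ with
\[
e(x)=f(gx)\qquad\text{for all }x\in A.
\]
By Corollary~\ref{cor:boolean}, all but finitely many descendants $(w,S)$ of $(1,T)$ lie in a single such $A$. For the corresponding $f$ and $g$, the translate $(gw,gS)$ is a tile of $\cF_g$. With finitely many further exceptions, Lemma~\ref{lem:contracting} partitions $gS$ into finitely many tiles $(w_k,w_kT_k)$ of $\cF_1$ with $d(gw,w_k)\le D$. These tiles lie in the domain of $f$, so they determine descendants $f_k$ of $f$. If $h$ is the descendant of $e$ determined by $(w,S)$, then the images of the $f_k$ partition the image of $h$, and
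\[
f_k(x)=f(w_kx)=e(g^{-1}w_kx)=h\bigl((gw)^{-1}w_kx\bigr)\qquad(x\in T_k).
\]
Thus $f_k$ is a subchart of $h$ with offset of length $d(gw,w_k)\le D$. So $h$ is good, which proves the claim.

Obtain $\cP'$ from $\cP$ by splitting all descendants that are not good, along with their ancestors. If $\cP''$ is an expansion of $\cP'$, then every chart of $\cP''$ is good. Replace each of the finitely many charts of $\cP''\setminus\cQ$ by subcharts that witness this. The result is a frame $\cQ''$ with $\cP''\to_D\cQ''$, and it is an expansion of $\cQ$ by~\ref{E1}.
\end{proof}

\section{Finite presentability}\label{sec:fp}

The goal of this section is the following.

\begin{theorem}\label{thm:fp}
The group $\HG$ is finitely presented.
\end{theorem}

We will use Brown's criterion; see \cite{Brown84} and \cite[Proposition~3.1]{Brown87}.

\begin{theorem}[Brown]\label{thm:brown}
Suppose that a group acts cellularly on a simply connected CW complex with finitely many orbits of cells. If the vertex stabilizers are finitely presented and the edge stabilizers are finitely generated, then the group is finitely presented.
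\end{theorem}

In Subsection~\ref{ssec:complex} we build a $2$-complex whose vertices are the frames. In Subsection~\ref{ssec:bridges} we find a preferred homotopy class of paths between any two vertices, and use these classes to finish the construction.

\subsection{The complex of frames}\label{ssec:complex}

Form a graph with one vertex for each frame, and an oriented edge from $\cP$ to $\cQ$ whenever $\cP\to_{2D}\cQ$ and $\cP\setminus\cQ$ consists of exactly one chart $e$. We call this edge a \newword{move at $e$}. It replaces $e$ by subcharts, and it is specified by a partition of the domain of $e$ into tiles with centers in $B(1,2D)$. Hence there are finitely many moves at each chart of a frame. Every split is a move, since $L\le2D$.

By Lemma~\ref{lem:transitive}, there is one orbit of vertices, and each vertex stabilizer is isomorphic to the finitely presented group $H_3^{\cT}$. The same lemma shows that the pairs $(\cP,e)$ with $e\in\cP$ fall into finitely many orbits, as do the triples $(\cP,e,e')$ with $e,e'\in\cP$. In particular there are finitely many orbits of edges. An element that fixes a chart also fixes its subcharts. So the stabilizer of a move at $e\in\cP$ equals the stabilizer of $(\cP,e)$, which is again isomorphic to $H_3^{\cT}$.

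Two moves at distinct charts of a frame can be performed in either order, and we call the resulting loop of length four a \newword{square}. There are finitely many orbits of squares. The \newword{star} $\St(\cP)$ is the subgraph spanned by the frames $\cQ$ with $\cP\to_{6D}\cQ$. For $e\in\cP$, let $\St(\cP,e)$ be the subgraph of $\St(\cP)$ spanned by the frames that contain $\cP\setminus\{e\}$. This graph is finite.

To \newword{fill} a loop $\ell$ is to attach one $2$-cell along $\gamma\ell$ for each $\gamma\in\HG$, which adds a single orbit of cells. Let $K$ be the complex obtained from our graph by filling:
\begin{enumerate}[label=(\roman*)]
\item one square from each orbit; and\smallskip
\item finitely many loops generating $\pi_1(\St(\cP,e),\cP)$, for one pair $(\cP,e)$ from each orbit.
\end{enumerate}
Then $K$ has finitely many orbits of cells. We write $\simeq$ for homotopy of paths in $K$ relative to their endpoints.

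\begin{lemma}[Loops in a star]\label{lem:star}
Every loop in\/ $\St(\cP)$ based at $\cP$ is null-homotopic in $K$.
\end{lemma}

\begin{proof}
A vertex of $\St(\cP)$ has one coordinate for each $e\in\cP$, namely the set of its charts whose images lie in the image of $e$. These coordinates can be chosen independently, provided that all but finitely many are $\{e\}$. Each edge changes exactly one coordinate. If two consecutive edges of a path change different coordinates, then they are two sides of a square, whichever way they are traversed. Hence the two changes can be made in the opposite order without altering the homotopy class.

We may therefore rearrange the loop so that, for each $e$, the edges that change the coordinate $e$ are consecutive. Every coordinate returns to its initial value, so each of these blocks is a loop at $\cP$ in some $\St(\cP,e)$. Such loops are null-homotopic by~(ii).
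\end{proof}

\subsection{Bridges}\label{ssec:bridges}

We need two kinds of paths. If $\cQ$ is an expansion of $\cP$, let $\langle\cP,\cQ\rangle$ be a path of splits from $\cP$ to $\cQ$. The set of charts to be split is determined by $\cP$ and $\cQ$. Any two admissible orders differ by exchanges of consecutive splits at charts with disjoint images, and each exchange crosses a square. So this path is unique up to homotopy, and
\[
\langle\cP,\cQ\rangle\langle\cQ,\cR\rangle\simeq\langle\cP,\cR\rangle
\]
whenever the left side is defined.

If $\cP\to_{2D}\cQ$, let $[\cP,\cQ]$ be a path from $\cP$ to $\cQ$ that makes one move at each chart of $\cP\setminus\cQ$. It lies in $\St(\cP)$, and again the order does not matter up to homotopy.

\begin{definition}[Bridge]
A \newword{bridge} from $\cP$ to $\cQ$ is a pair $(\cP',\cQ')$ of expansions of $\cP$ and $\cQ$, respectively, such that $\cP'$ is fine for $\cQ$ and $\cP'\to_{2D}\cQ'$. Its \newword{path} is
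\[
\langle\cP,\cP'\rangle\,[\cP',\cQ']\,\langle\cQ,\cQ'\rangle^{-1}.
\]
\end{definition}

By Proposition~\ref{prop:fine} there is a bridge from any frame to any other. In particular $K$ is connected.

\begin{lemma}[Comparing bridges]\label{lem:unique}
Any two bridges from $\cP$ to $\cQ$ have homotopic paths.
\end{lemma}

\begin{proof}
First consider bridges $(\cP',\cQ_1)$ and $(\cP',\cQ_2)$ with the same first term. By~\ref{E2}, there is a common expansion $\cQ_3\subseteq\cQ_1\cup\cQ_2$. We claim that $\langle\cQ_i,\cQ_3\rangle$ lies in $\St(\cP')$ for $i=1,2$.

A chart $h$ that occurs along this path is a descendant of some $f\in\cQ_i$, and has a descendant $f'\in\cQ_3$. Both $f$ and $f'$ are subcharts of the same $e\in\cP'$, with offsets of length at most $2D$. So the offset of $f'$ in $f$ has length at most $4D$. Since lengths of offsets increase along branches, the same bound holds for the offset of $h$ in $f$. Thus the offset of $h$ in $e$ has length at most $6D$, as claimed. Lemma~\ref{lem:star} now gives
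\[
[\cP',\cQ_1]\langle\cQ_1,\cQ_3\rangle\simeq[\cP',\cQ_2]\langle\cQ_2,\cQ_3\rangle.
\]
Multiplying by $\langle\cP,\cP'\rangle$ on the left and $\langle\cQ,\cQ_3\rangle^{-1}$ on the right shows that the two bridges have homotopic paths.

So the homotopy class depends only on the first term. Any two first terms have a common expansion, and splitting preserves fineness. It therefore suffices to compare first terms $\cP'$ and $\cP''$, where $\cP''$ is obtained from $\cP'$ by one split. Choose an expansion $\cQ''$ of $\cQ$ with $\cP''\to_D\cQ''$. Since $\cP'\to_L\cP''$ and $L\le D$, both $(\cP',\cQ'')$ and $(\cP'',\cQ'')$ are bridges. The paths $[\cP',\cQ'']$ and $\langle\cP',\cP''\rangle[\cP'',\cQ'']$ lie in $\St(\cP')$, so they are homotopic by Lemma~\ref{lem:star}. Hence the paths of these two bridges are homotopic.
\end{proof}

Write $\beta(\cP,\cQ)$ for the homotopy class of the path of any bridge from $\cP$ to $\cQ$. Elements of $\HG$ take bridges to bridges, so
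\begin{equation}\label{eq:equivariant}
\gamma\,\beta(\cP,\cQ)=\beta(\gamma\cP,\gamma\cQ)\qquad\text{for all }\gamma\in\HG.
\end{equation}

\begin{lemma}[Composing bridges]\label{lem:compose}
For all frames $\cP,\cQ,\cR$, we have $\beta(\cP,\cQ)\,\beta(\cQ,\cR)=\beta(\cP,\cR)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:fine}, there is an expansion $\cQ_0$ of $\cQ$ that is fine for $\cR$. By the same proposition and~\ref{E2}, there is an expansion $\cP'$ of $\cP$ that is fine for both $\cQ_0$ and $\cR$. Hence there are expansions $\cQ'$ of $\cQ_0$ and $\cR'$ of $\cR$ with
\[
\cP'\to_D\cQ'\to_D\cR'.
\]
Now $(\cP',\cQ')$, $(\cQ',\cR')$, and $(\cP',\cR')$ are bridges representing the three classes in the statement. The paths $[\cP',\cQ'][\cQ',\cR']$ and $[\cP',\cR']$ lie in $\St(\cP')$, so they are homotopic by Lemma~\ref{lem:star}. Multiplying by $\langle\cP,\cP'\rangle$ on the left and $\langle\cR,\cR'\rangle^{-1}$ on the right gives the result.
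\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fp}]
Choose one edge $\varepsilon$ from each of the finitely many orbits, say from $\cP$ to $\cQ$, and fill a loop representing $\varepsilon\,\beta(\cP,\cQ)^{-1}$. Call the resulting complex $K^+$. By \eqref{eq:equivariant}, every edge is homotopic in $K^+$ to the path of a bridge between its endpoints.

Lemma~\ref{lem:compose} implies that $\beta(\cP,\cP)$ is trivial and that $\beta(\cQ,\cP)=\beta(\cP,\cQ)^{-1}$. So an edge loop with successive vertices $\cP_0,\cP_1,\dots,\cP_n=\cP_0$ represents, in $K^+$, the class
\[
\beta(\cP_0,\cP_1)\cdots\beta(\cP_{n-1},\cP_n)=\beta(\cP_0,\cP_0),
\]
which is trivial. Thus $K^+$ is simply connected. It has finitely many orbits of cells, and its vertex and edge stabilizers are isomorphic to $H_3^{\cT}$. By Theorem~\ref{thm:brown}, $\HG$ is finitely presented.
\end{proof}

\section{Boone--Higman embeddings}\label{sec:ending}

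It remains to examine the action of $\HG$ on the countably infinite set $X$.

\begin{proof}[Proof of Theorem~\ref{thm:envelope}]
We saw in Subsection~\ref{ssec:group} that $G$ embeds in $\HG$, and $\HG$ is finitely presented by Theorem~\ref{thm:fp}. Single points are tiles, so $\HG$ contains every finitary permutation of $X$. Hence it is highly transitive.

For the stabilizers, high transitivity lets us assume that the finite set is
\[
Y=\bigl\{(1,(n,1))\;\big|\;0\le n<k\bigr\}.
\]
Define a bijection $\sigma\colon X\to X\setminus Y$ by sending $(1,(n,1))$ to $(1,(n+k,1))$ for all $n$, and fixing all other points. Since $\{1\}$ is a type, both $\sigma$ and $\sigma^{-1}$ satisfy conditions (i) and (ii) of Definition~\ref{def:group} on their domains. So the map that sends $\gamma$ to $\sigma\gamma\sigma^{-1}$, extended by the identity on $Y$, is an isomorphism from $\HG$ to the pointwise stabilizer of $Y$.
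\end{proof}

To each group $\Gamma$ of permutations of a countable set $S$, Belk and Zaremsky associate a \newword{twisted Brin--Thompson group} $SV_\Gamma$, which contains $\Gamma$. We need only the following facts about it, which are \cite[Theorem~3.4]{BelkZaremsky} and the case $n=2$ of \cite[Theorem~D]{BelkZaremsky}.

\begin{theorem}[Belk--Zaremsky]\label{thm:BZ}
The group $SV_\Gamma$ is simple. It is finitely presented provided that\/ $\Gamma$ is finitely presented, $\Gamma$ has finitely many orbits on $S^k$ for every $k$, and the stabilizer in\/ $\Gamma$ of every finite subset of $S$ is finitely presented.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be hyperbolic, and take $\Gamma=\HG$ and $S=X$. By Theorem~\ref{thm:envelope}, $\Gamma$ is finitely presented and highly transitive, so it has finitely many orbits on each $S^k$. The stabilizer of a finite subset contains the pointwise stabilizer with finite index, and the latter is isomorphic to $\Gamma$, so both are finitely presented. By Theorem~\ref{thm:BZ}, $SV_\Gamma$ is a finitely presented simple group, and $G\le\Gamma\le SV_\Gamma$.
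\end{proof}

\end{document}
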